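\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Large constant cycle subvarieties]{Manifolds of generalized Kummer type contain large constant cycle subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every projective manifold of generalized Kummer type of dimension $2n$ contains a subvariety of dimension $\lfloor (n+1)/2\rfloor$ all of whose points are rationally equivalent. For $n\geq 3$ we obtain dimension $\lfloor (n+3)/2\rfloor$, outside finitely many polarized families for each $n$.
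\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $A$ be an abelian surface and $n\geq 2$. The subschemes of $A$ of length $n+1$ whose points add up to zero form an irreducible holomorphic symplectic manifold $K^{[n]}(A)$ of dimension $2n$ \cite{Be}. Its K\"ahler deformations are said to be of \emph{generalized Kummer type}. The Beauville--Bogomolov pairing gives an orthogonal decomposition
\[
H^2(K^{[n]}(A),\ZZ)=H^2(A,\ZZ)\oplus\ZZ\delta,\qquad (\delta,\delta)=-2n-2,
\]
where $2\delta$ is the class of the divisor of non-reduced subschemes. The \emph{divisibility} $\dv(h)$ of a primitive class $h$ is the positive generator of the ideal $(h,H^2)\subset\ZZ$. It divides $2n+2$.

The \emph{orbit} of a point of a projective manifold $X$ is the set of points rationally equivalent to it. An irreducible subvariety contained in one orbit is a \emph{constant cycle subvariety}. If $X$ is holomorphic symplectic of dimension $2n$, such a subvariety is isotropic, by a theorem of Mumford, and so has dimension at most $n$. Voisin conjectured that, on a projective irreducible holomorphic symplectic manifold, the locus of points with orbit of dimension at least $i$ has dimension $2n-i$, for all $i\leq n$ \cite{Vo1}. In particular, the bound $n$ should be attained.

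\begin{thm}\label{thm-main}
Let $X$ be a projective manifold of generalized Kummer type of dimension $2n$, and set $m:=\lfloor (n+1)/2\rfloor$.
\begin{enumerate}
\item\label{item-m} $X$ contains a constant cycle subvariety of dimension $m$.
\item\label{item-m+1} There is an absolute constant $\kappa$ with the following property. If $n\geq 3$ and $X$ has a primitive ample class $h$ with
\[
\dv(h)=1\qquad\mbox{or}\qquad (h,h)\geq \kappa\, n^2\dv(h)^2,
\]
then $X$ contains a constant cycle subvariety of dimension $m+1$.
\end{enumerate}
\end{thm}

For each $n\geq 3$, part (\ref{item-m+1}) omits only finitely many polarized deformation classes, and it covers every $X$ of Picard number at least $2$. The dimension it gives is $n$ for $n=3$, and $n-1$ for $n=4,5$. The theorem falls short of Voisin's conjecture. For large $n$ it reaches about half of the predicted dimension, and it does not produce the predicted coisotropic families.

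Part (\ref{item-m}) is proved in section \ref{sec-fixed}. It is a short combination of known results on a fixed component $F$ of an involution of $X$. Part (\ref{item-m+1}) requires a rational curve through the general point of $F$. We construct trees of rational curves on $K^{[n]}(A)$ in section \ref{sec-trees}, and deform them in section \ref{sec-deform}, where the proof is completed.

Voisin's conjecture holds for the varieties $K^{[n]}(A)$ themselves \cite{Lin1}. These are dense in moduli, by the theorem of Markman and Mehrotra \cite{MM} and its polarized version \cite{MP2}, but density cannot be used without a bound on the degrees of the subvarieties. Lagrangian fibrations are treated in \cite{Lin2}, and certain coisotropic projective bundles are deformed in \cite{KLM,LP}. For a very general polarized $X$ of large dimension and large degree, the best earlier result known to us gives constant cycle \emph{curves}. These rule the divisors of Mongardi and Pacienza \cite{MP1}, whose construction follows \cite{CMP} and also omits finitely many families.

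The component $F$ was described in \cite{KMO}. Floccari related it to a $K3$ surface and used it to construct algebraic cycles \cite{Fl}; see also \cite{FF}. Our dimension count is an equivariant form of Ran's \cite{Ra}, as used in \cite{CMP}. The idea of gluing rational curves into a rigid tree of prescribed class comes from \cite{BHT,LL}.

\section{Constant cycle subvarieties of a fixed component}\label{sec-fixed}

We use two standard facts; see \cite[Lemma 3.2]{Vo3} and \cite[Chapter 10]{Vo2}.

\begin{itemize}
\item[(A)] In a smooth projective family $\mathcal X\to B$, the pairs of points which are rationally equivalent in their fiber form a countable union of closed subvarieties of $\mathcal X\times_B\mathcal X$.
\item[(B)] (Mumford) Two families of zero-cycles on a projective manifold, parametrized by the same smooth variety and pointwise rationally equivalent, induce the same pull-back on holomorphic forms.
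\end{itemize}

\begin{lem}\label{lem-specialize}
Let $\mathcal X\to B$ be a smooth projective family over an irreducible variety. If the fibers over a non-empty classically open set contain constant cycle subvarieties of dimension $k$, then all fibers do.
\end{lem}

\begin{proof}
Let $R_i$ be the subvarieties in (A). An irreducible subvariety $Z$ of a fiber is a constant cycle subvariety exactly when $Z\times Z\subset R_i$ for some $i$. Fix $i$ and a component of the relative Chow variety of $k$-cycles. The cycles $Z$ with $|Z|\times|Z|\subset R_i$ form a closed subset, which is proper over $B$. The locus in question is thus a countable union of closed subvarieties of $B$, and Baire's theorem applies.
\end{proof}

Multiplication by $-1$ induces an involution $\iota$ of $K^{[n]}(A)$ which acts trivially on $H^2$. Consider the reduced subschemes
\[
\{\pm x_1,\dots,\pm x_m\}\quad (n \mbox{ odd}),\qquad
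\{0,\pm x_1,\dots,\pm x_m\}\quad (n\mbox{ even}).
\]
The invariant tangent space at such a point has dimension $2m$. Hence their closure $F$ is a connected component of the fixed locus. It is smooth, symplectic, and birational to the $m$-th Hilbert scheme of the Kummer surface of $A$. So it is of $K3^{[m]}$-type \cite[Theorem 4.6]{Hu}.

The groups of automorphisms acting trivially on $H^2$ form a local system in every family \cite[Theorem 2.1]{HT}, and their fixed loci are smooth and proper over the base. Every $X$ of generalized Kummer type therefore carries a pair $(\iota,F)$ obtained by deforming the one above. The next statement implies part (\ref{item-m}) of Theorem \ref{thm-main}.

\begin{prop}\label{prop-dense}
If $X$ is projective, then the union of the $m$-dimensional constant cycle subvarieties of $F$ is Zariski dense in $F$.
\end{prop}

\begin{proof}
Every complex projective $K3$ surface contains infinitely many rational curves \cite{CGL}. This settles the case $m=1$, so assume $m\geq 2$.

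The transcendental lattice of $X$ has rank at most $6$, and the symplectic form restricts non-trivially to $F$. Hence the transcendental lattice of $F$ has rank at most $6$. Its orthogonal complement in the Markman--Mukai lattice of $F$ is even and indefinite, has rank at least $18$, and has a discriminant group with at most $6$ generators. It contains a hyperbolic plane, by \cite[Corollary 1.13.5]{Ni}. This is the condition for $F$ to be birational to a smooth projective moduli space $M$ of stable sheaves on a projective $K3$ surface $S$ \cite[Proposition 4]{Ad}.

Let $o$ be the class of a point on a rational curve of $S$. For each $\mathcal E\in M$ there are $s_1,\dots,s_m\in S$ with
\begin{equation}\label{eq-OG}
c_2(\mathcal E)=s_1+\dots+s_m+a\,o\quad\mbox{in } CH_0(S),
\end{equation}
where the integer $a$ is determined by the degree \cite[Theorem 0.1]{SYZ}. Two points of $M$ are rationally equivalent if and only if they have the same $c_2$ in $CH_0(S)$ \cite{MZ}.

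We now argue as in \cite{OG,SYZ}. Condition (\ref{eq-OG}) defines a countable union of subvarieties of $M\times S^m$. It contains an irreducible $R$ which is dominant and generically finite over $M$. The correspondence $c_2$ takes the symplectic form of $S$ to a symplectic form on $M$. By (B), the symplectic form of $S^m$ pulls back to a generically non-degenerate form on $R$. So $R$ is dominant and generically finite over $S^m$ as well.

Products of $m$ rational curves are Zariski dense in $S^m$. Pull them back to a dense open subset of $R$ which is \'etale over $S^m$, $M$ and $F$. Their images in $F$ have dimension $m$ and are Zariski dense. Each of them lies in one orbit, by \cite{MZ} and the birational invariance of $CH_0$.
\end{proof}

\section{Rigid trees on generalized Kummer varieties}\label{sec-trees}

\begin{defi}
A \emph{symmetric tree} in $(X,\iota,F)$ consists of a connected nodal projective curve $T$ of arithmetic genus $0$, an involution $j$ of $T$, and a morphism $f:T\to X$, such that:
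\begin{enumerate}
\item $f$ embeds each irreducible component of $T$, and $f\circ j=\iota\circ f$;
\item $j$ has exactly two fixed points $p$ and $p'$, both are smooth points of $T$, and both map to $F$.
\end{enumerate}
The tree is \emph{rigid} if every deformation over a disc of the pointed stable map $(T,p,f)$ which keeps $f(p)$ fixed is trivial.
\end{defi}

From now on $A:=(\CC/\ZZ[i])^2$. An \emph{elliptic curve} in $A$ is assumed to pass through the origin. Let $E_1$, $E_2$ be the two axes and set $\Theta:=E_1+E_2$.

We identify curve classes on $K^{[n]}(A)$ with elements of $H^2(K^{[n]}(A),\QQ)$ using the pairing. A one-dimensional fiber of the Hilbert--Chow morphism has class $e:=\delta/(2n+2)$. Take a pencil of divisors of degree $d$ on a smooth curve $C\subset A$ of genus $g$, and add fixed points outside $C$ so as to get a rational curve in $K^{[n]}(A)$. Its class is
\begin{equation}\label{eq-class}
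[C]-(g+d-1)e.
\end{equation}
Indeed, the universal divisor $Z\subset C\times\PP^1$ has $\chi(\mathcal O_Z)=1-g$. So the direct image of $\mathcal O_Z$ on $\PP^1$, whose first Chern class is the restriction of $-\delta$, has degree $1-g-d$.

Let $P\subset \NS(A)\oplus\ZZ e$ be the semigroup generated by the classes
\[
E+E'+be,\qquad E\neq E' \mbox{ elliptic curves in } A,\quad b\in\ZZ,\quad |b|\leq 2.
\]

\begin{prop}\label{prop-tree}
For $n\geq 3$ and $\gamma\in P$ there is a rigid symmetric tree in $K^{[n]}(A)$ of class $2(\Theta-4e+\gamma)$.
\end{prop}

The proof needs two lemmas about the sixfold $Y:=K^{[3]}(A)$. Write $G\subset Y$ for its fixed component, which has dimension $4$.

\begin{lem}\label{lem-orbit}
Let $N\subset Y$ be a countable union of subvarieties of dimension at most $3$. The orbit in $Y$ of a very general point of $G$ is a countable union of curves and points, and it does not meet $N$.
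\end{lem}

\begin{proof}
Let $R\subset G\times Y$ be an irreducible subvariety which dominates $G$ and consists of rationally equivalent pairs. At a general point $(x,y)$ of $R$, let $W\subset T_yY$ be the image of the tangent space of $R$. Let $K\subset W$ be the tangent space of the fiber over $x$.

By (B), the two pull-backs of the symplectic form to $R$ agree. So the form has rank $4$ on $W$, and $K$ lies in its radical. Then $K$ is isotropic and $W\subset K^\perp$, which gives $4\leq 6-2\dim K$. Hence the general fiber of $R\to G$ has dimension at most $1$. Moreover $\dim W\geq 4$, so the image of $R$ in $Y$ has dimension at least $4$. Both assertions now follow from (A).
\end{proof}

\begin{lem}\label{lem-line}
Through a general point $x$ of $G$ passes a smooth $\iota$-invariant rational curve $\ell\subset Y$ of class $2\Theta-8e$. The involution has exactly two fixed points on $\ell$, and both lie in $G$. Each of them is reduced or consists of two double points. The subschemes parametrized by $\ell$ are disjoint from $A[2]$.
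\end{lem}

\begin{proof}
Let $q:A\to\PP^1\times\PP^1$ be the product of the two quotients by $\pm1$. For an irreducible curve $\Gamma$ of bidegree $(1,1)$ set $C:=q^{-1}(\Gamma)$, a curve of class $2\Theta$. Let $I$ be the variety of triples $(\Gamma,x_1,x_2)$, where $x_1,x_2\in C$, the map $q$ is \'etale at both points, and the tangent lines of $C$ at the two points are parallel.

We claim that $I$ dominates $A^2$. Given general $x_1,x_2$, choose coordinates $(u,w)$ in which their images are $(0,0)$ and $(\infty,\infty)$. The preimage of the curve $w=\lambda u$ has slope $a_1\lambda$ at $x_1$ and slope $a_2/\lambda$ at $x_2$, for non-zero constants $a_1,a_2$. The slopes agree when $\lambda^2=a_2/a_1$.

The fiber of $I$ over $\Gamma$ has dimension at most $1$, unless $C$ contains a translate of an elliptic curve. In that case the fiber has dimension at most $2$, and $\Gamma$ is the image of that translate. Such $\Gamma$ lie in countably many families of dimension at most $1$. A component of $I$ which dominates $A^2$ has dimension at least $4$, so it dominates the three-dimensional space of curves $\Gamma$.

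For a general $x=\{\pm x_1,\pm x_2\}$ we may therefore take $\Gamma$ general. Then $C$ is smooth and connected of genus $5$, and it misses $A[2]$. The quotient $\pi:C\to\bar C:=C/\pm1$ is an \'etale double cover of a curve of genus $3$, given by a line bundle $\eta$ of order two. Set $D:=\pi(x_1)+\pi(x_2)$.

A non-zero $1$-form on $A$ which vanishes on the common tangent direction gives a non-zero section of $K_{\bar C}\otimes\eta(-D)$. By Riemann--Roch, $\eta(D)\cong\mathcal O(D')$ for an effective divisor $D'$. Hence $\pi^*D'-\pi^*D$ is the divisor of an anti-invariant rational function. Let $\ell$ be the pencil spanned by $\pi^*D=x$ and $\pi^*D'$.

The pencil is embedded in $C^{[4]}\subset A^{[4]}$. It lies in $Y$, since the sum map is constant on it. The involution acts non-trivially on $\ell$, with fixed points $\pi^*D$ and $\pi^*D'$. The pull-back of any effective divisor of degree $2$ on $\bar C$ is a limit of reduced ones, so it belongs to $G$, and it has the stated shape. The class of $\ell$ is given by (\ref{eq-class}).
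\end{proof}

\begin{proof} (Of Proposition \ref{prop-tree}).

\emph{Step 1. A configuration of rational curves.}
Consider the points of $Y$ which consist of a length two subscheme in the direction of $E_1$, supported at a point $c$, and two further reduced points $z_1,z_2$. They form an irreducible variety of dimension $4$. For an elliptic curve $E$ and $\tau\in A[2]$, the condition that $c+\tau+E$ meets $\{0,z_1,z_2\}$ defines a proper closed subset. Let $N$ be the union of the closures of these subsets.

Choose a very general $x\in G$, so that both lemmas apply, and let $O$ be its orbit. As $\delta\cdot\ell=8$, the curve $\ell$ contains a non-reduced subscheme $\xi$. The Hilbert--Chow fiber through $\xi$ is a rational variety, so it lies in $O$ and is a curve. The cycle of $\xi$ is thus $2c+z_1+z_2$ with $c,z_1,z_2$ distinct. In particular $\iota(\xi)\neq\xi$, by Lemma \ref{lem-line}. Since $O$ misses $N$, no curve $c+\tau+E$ meets $\{0,z_1,z_2\}$.

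We obtain two kinds of smooth rational curves in $Y$. Along each of them the points $z_1,z_2$ stay fixed.
\begin{itemize}
\item For $\tau\in A[2]$, the curve $e_\tau\cong\PP(T_0A)$ parametrizes the length two subschemes at $c+\tau$. Its class is $e$.
\item The curve $R_{E,\tau}$ is the pencil $|2[c+\tau]|$ on $c+\tau+E$. Its class is $E-2e$. It meets each of the four curves $e_{\tau'}$, $\tau'\in\tau+E[2]$, at the point given by the direction of $E$.
\end{itemize}

\emph{Step 2. The tree in $Y$.}
Write $\gamma$ as a sum of generators of $P$. Ordering the two elliptic curves in each generator suitably, we get
\[
\gamma=\sum_{i=1}^r\left(E^{(i)}+(b_i-1)e\right),\qquad b_i\in\{0,1,2\},
\]
where $E^{(i)}\neq E^{(i+1)}$ and the direction of $E^{(1)}$ differs from that of $\xi$. Set $\tau_1:=0$ and choose $\tau_{i+1}\in\tau_i+E^{(i)}[2]$ different from $\tau_i$. Glue copies of
\[
e_{\tau_1},\ R_{E^{(1)},\tau_1},\ e_{\tau_2},\ R_{E^{(2)},\tau_2},\ \dots,\ e_{\tau_r},\ R_{E^{(r)},\tau_r}
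\]
into a chain at the points described above. The nodes on each component are distinct. Each $R_{E^{(i)},\tau_i}$ has at least two of its four special points left, and we attach copies of the corresponding curves $e_{\tau'}$ at $b_i$ of them. The result is a tree $T'$ of class $\gamma$.

Attach the first component of $T'$ to $\ell$ at $\xi$, and attach the $\iota$-image of $T'$ at $\iota(\xi)$. We get a symmetric tree $f:T\to Y$ of class $2\Theta-8e+2\gamma$, with $f(p)=x$. Adjacent components have distinct images.

\emph{Step 3. Rigidity.}
Let $\mathcal T\to Y$ be a deformation over a disc which keeps $f(p)$ fixed. Its image lies in $O$. By Lemma \ref{lem-orbit}, each irreducible component of the surface $\mathcal T$ maps into one irreducible curve. If a node of $T$ were smoothed, the two components through it would lie in one component of $\mathcal T$ and would have the same image. So all nodes persist. Each component then maps isomorphically onto a fixed smooth curve, and each node maps to the finite intersection of two such curves. The deformation is therefore trivial.

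\emph{Step 4. Adding points.}
The subschemes parametrized by $T$ are supported on a proper closed subset of $A$ which misses $0$. Add to each of them $\pm w_1,\dots,\pm w_{m-2}$, with $w_i$ general, and also $0$ if $n$ is even. This gives a symmetric tree in $K^{[n]}(A)$ of the required class.

Set $V:=\{(a,y_1,\dots,y_{n-3})\in A^{n-2} : 4a+\sum y_i=0\}$. The rational map
\[
Y\times V\dashrightarrow K^{[n]}(A),\qquad
(\zeta,a,y_1,\dots,y_{n-3})\mapsto(\zeta+a)\cup\{y_1,\dots,y_{n-3}\},
\]
is \'etale where the $y_i$ are distinct and lie outside $\zeta+a$. The new tree lifts to this open set, and so do its small deformations. Every map from a tree of rational curves to $V$ is constant. Rigidity now follows from Step 3.
\end{proof}

\section{Deformation to the general polarized manifold}\label{sec-deform}

Set $X_0:=K^{[n]}(A)$, with Kuranishi space $\Def$. The involution acts on the fibers $X_t$ of the universal family, and the components $F_t$ form a smooth family. For a non-zero curve class $\beta$, let $\Def_\beta\subset\Def$ be the smooth hypersurface along which $\beta$ remains a Hodge class.

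\begin{prop}\label{prop-deform}
Assume that $X_0$ contains a rigid symmetric tree of class $\beta$. Then every projective $X_t$, with $t\in\Def_\beta$ close to $0$, contains a constant cycle subvariety of dimension $m+1$.
\end{prop}

\begin{proof}
Let $\mathcal M$ be the germ of the space of deformations of the triple $(T,j,f)$, where the target varies over $\Def$ and the map remains equivariant. We first bound $\dim\mathcal M$ from below.

The pair $(T,j)$ has unobstructed deformations. Its nodes come in exchanged pairs, so it deforms to $\PP^1$ with the involution $z\mapsto -z$. The stack of such pairs is thus smooth of dimension $-1$. For a given source and target, the deformations and obstructions of an equivariant map lie in the invariant parts of $H^0(f^*T_{X_0})$ and $H^1(f^*T_{X_0})$.

We have $\chi(f^*T_{X_0})=2n$. At each of $f(p)$ and $f(p')$, the trace of $\iota$ on the tangent space is $4m-2n$. The exchanged components and nodes contribute nothing to the Lefschetz number, which therefore equals $2\cdot\frac12(4m-2n)$. The invariant Euler characteristic is $\frac12(2n+4m-2n)=2m$. Hence
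\[
\dim\mathcal M\ \geq\ \dim\Def+2m-1\ =\ \dim\Def_\beta+2m.
\]

The image of $\mathcal M$ in $\Def$ lies in $\Def_\beta$. Evaluation at $p$ thus maps $\mathcal M$ to the total space of the family $F_t$ over $\Def_\beta$, which is a manifold of dimension $\dim\Def_\beta+2m$. By rigidity, the base point is isolated in its fiber. So this map of germs is finite, and by the inequality it is surjective.

Consequently, for $t\in\Def_\beta$ close to $0$, every point $y$ of a non-empty classically open subset of $F_t$ is the image of $p$ under a deformed tree. The differential at $p$ stays non-zero. Its image is anti-invariant, so it is not contained in $T_yF_t$.

Assume that $X_t$ is projective. The scheme of morphisms from $\PP^1$ to $X_t$ has countably many components. So there are a smooth variety $B$ and a morphism $u:B\times\PP^1\to X_t$, such that $u_0:=u(\cdot,0)$ maps $B$ dominantly to $F_t$, and the derivative of $u(b,\cdot)$ at $0$ is never tangent to $F_t$. After passing to a locally closed subvariety of $B$, we may assume that $u_0$ is \'etale. Then $u$ is an immersion along $B\times\{0\}$.

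By Proposition \ref{prop-dense}, some constant cycle subvariety $Z\subset F_t$ of dimension $m$ meets $u_0(B)$. The set $u(u_0^{-1}(Z)\times\PP^1)$ has dimension $m+1$ and lies in one orbit. So does its closure, by (A).
\end{proof}

It remains to choose the class of the tree. Let $\mathcal P\subset\NS(A)_\RR\oplus\RR e$ be the interior of the convex cone spanned by $P$.

\begin{lem}\label{lem-cone}
\begin{enumerate}
\item\label{item-cone-ample} $\mathcal P$ contains the ample cone of $A$.
\item\label{item-cone-multiple} Every rational $\lambda\in\mathcal P$ has a positive multiple of the form $\Theta-4e+\gamma$ with $\gamma\in P$.
\item\label{item-cone-compact} There is a compact subset $Q$ of the ample cone of $A$ with the following property. For every $k\geq1$ there is a primitive $L\in\NS(A)$ with $(L,L)=2k$ and $L/\sqrt k\in Q$.
\end{enumerate}
\end{lem}

\begin{proof}
$\NS(A)$ is the lattice of Hermitian matrices
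$\left(\begin{smallmatrix}a&z\\ \bar z&b\end{smallmatrix}\right)$ over $\ZZ[i]$, with square $2(ab-|z|^2)$. The ample classes are the positive definite matrices. The elliptic curves correspond to the primitive positive semidefinite matrices of rank one.

(\ref{item-cone-ample}) Every ray in the boundary of the ample cone is a limit of rays of elliptic curves $E$ whose degrees tend to infinity. It is then also a limit of the rays of $E+E_1$. So the convex cone spanned by the classes $E+E'$ contains every ample class $L$. The generators $E+E'\pm e$ show that the cone spanned by $P$ contains $L\pm\epsilon e$ for small $\epsilon>0$. Hence $L\in\mathcal P$.

(\ref{item-cone-multiple}) For a small rational $\epsilon>0$, the class $\lambda-\epsilon(\Theta-4e)$ lies in $\mathcal P$. We may take $\epsilon=1/N_1$ with $N_1$ an integer. Then $\lambda$ and $N_1\lambda-(\Theta-4e)$ are positive rational combinations of finitely many generators of $P$. Enlarge this finite set so that it spans a cone containing $\lambda$ in its interior and includes $\Theta$ and $\Theta+e$. We can then write $\lambda$ as a combination of its elements with all coefficients rational and strictly positive. As $\Theta-4e=5\Theta-4(\Theta+e)$, the class $N\lambda-(\Theta-4e)$ belongs to $P$ for all sufficiently large and divisible $N$.

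(\ref{item-cone-compact}) Choose a prime $a$ with $\sqrt k<a\leq2\sqrt k$. Every residue modulo $a$ is a sum of two squares. So there is $z\in\ZZ[i]$ with $|z|^2\equiv-k \pmod a$ and $|z|^2\leq a^2/2$. Set $b:=(k+|z|^2)/a$. The resulting matrix $L$ is positive definite of determinant $k$. It is primitive, since $a^2$ does not divide $k$. The matrix $L/\sqrt k$ has determinant $1$ and entries of absolute value at most $2$. The positive definite matrices with these two properties form a compact set.
\end{proof}

\begin{proof} (Of Theorem \ref{thm-main}, part (\ref{item-m+1})).
Identify $H^2(X,\ZZ)$ with $\Lambda:=H^2(X_0,\ZZ)$ by a parallel-transport operator, and set $d:=\dv(h)$. We have $\Lambda^*=H^2(A,\ZZ)\oplus\ZZ e$. Hence $h/d\equiv se\pmod\Lambda$ for an integer $s$ with $|s|\leq n+1$, and
\[
(h,h)/d^2=2k-s^2/(2n+2)
\]
for a positive integer $k$. Choose $L$ as in Lemma \ref{lem-cone} (\ref{item-cone-compact}) and set $\lambda:=L+se$.

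The class $d\lambda$ is primitive in $\Lambda$. It has the same square and divisibility as $h$, and $\lambda\equiv h/d\pmod\Lambda$. By Eichler's criterion \cite[Proposition 3.3]{GHS}, $h$ is mapped to $d\lambda$ by an orientation preserving isometry of determinant $1$ which acts trivially on $\Lambda^*/\Lambda$. Every such isometry is a monodromy operator. This is stated in \cite[Section 4]{MM} and proved in \cite{Ma2}. So we may assume that $h=d\lambda$.

We claim that $\lambda\in\mathcal P$. If $d=1$, then $s=0$ and Lemma \ref{lem-cone} (\ref{item-cone-ample}) applies. In general, by compactness, there is $\epsilon>0$ such that $Q+\rho e\subset\mathcal P$ whenever $|\rho|<\epsilon$. The generators of $P$ have coefficients independent of $n$, so $\epsilon$ is independent of $n$. The inequality $(h,h)\geq\kappa n^2d^2$ gives $2k\geq\kappa n^2$, and so $|s|/\sqrt k\leq\sqrt{8/\kappa}$. The claim follows if we fix $\kappa>8/\epsilon^2$.

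By Lemma \ref{lem-cone} (\ref{item-cone-multiple}) and Proposition \ref{prop-tree}, $X_0$ contains a rigid symmetric tree whose class $\beta$ is a positive multiple of $h$. Choose $t\in\Def_\beta$ close to $0$, such that $X_t$ has Picard number one. As $(h,h)>0$, the manifold $X_t$ is projective \cite{Hu}. The class $h$ lies in the positive cone of $X_t$, so it is ample. By Proposition \ref{prop-deform}, all small deformations of the polarized manifold $(X_t,h)$ contain constant cycle subvarieties of dimension $m+1$.

Two polarized manifolds are deformation equivalent as polarized manifolds if a parallel-transport operator maps one polarization to the other \cite[Corollary 7.4]{Ma1}. Polarized deformation spaces are smooth. So $(X,h)$ and $(X_t,h)$ are fibers of a locally complete smooth projective family over an irreducible variety. Lemma \ref{lem-specialize} now gives a constant cycle subvariety of dimension $m+1$ in $X$.
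\end{proof}

\begin{thebibliography}{KMO}

\bibitem[Ad]{Ad} N. Addington, \emph{On two rationality conjectures for cubic fourfolds}, Math. Res. Lett. 23 (2016).

\bibitem[Be]{Be} A. Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. 18 (1983).

\bibitem[BHT]{BHT} F. Bogomolov, B. Hassett, Y. Tschinkel, \emph{Constructing rational curves on K3 surfaces}, Duke Math. J. 157 (2011).

\bibitem[CGL]{CGL} X. Chen, F. Gounelas, C. Liedtke, \emph{Curves on K3 surfaces}, Duke Math. J. 171 (2022).

\bibitem[CMP]{CMP} F. Charles, G. Mongardi, G. Pacienza, \emph{Families of rational curves on holomorphic symplectic varieties and applications to 0-cycles}, Compos. Math. 160 (2024).

\bibitem[Fl]{Fl} S. Floccari, \emph{K3 surfaces associated with varieties of generalized Kummer type}, Geom. Topol. 30 (2026).

\bibitem[FF]{FF} S. Floccari, L. Fu, \emph{The hyper-Kummer construction}, arXiv:2607.07528.

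\bibitem[GHS]{GHS} V. Gritsenko, K. Hulek, G. K. Sankaran, \emph{Abelianisation of orthogonal groups and the fundamental group of modular varieties}, J. Algebra 322 (2009).

\bibitem[HT]{HT} B. Hassett, Y. Tschinkel, \emph{Hodge theory and Lagrangian planes on generalized Kummer fourfolds}, Mosc. Math. J. 13 (2013).

\bibitem[Hu]{Hu} D. Huybrechts, \emph{Compact hyperk\"ahler manifolds: basic results}, Invent. Math. 135 (1999); erratum, 152 (2003).

\bibitem[KLM]{KLM} A. L. Knutsen, M. Lelli-Chiesa, G. Mongardi, \emph{Wall divisors and algebraically coisotropic subvarieties of irreducible holomorphic symplectic manifolds}, arXiv:1507.06891.

\bibitem[KMO]{KMO} L. Kamenova, G. Mongardi, A. Oblomkov, \emph{Symplectic involutions of $K3^{[n]}$ type and Kummer $n$ type manifolds}, Bull. Lond. Math. Soc. 54 (2022).

\bibitem[LP]{LP} C. Lehn, G. Pacienza, \emph{Stability of coisotropic fibrations on holomorphic symplectic manifolds}, arXiv:1512.08672.

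\bibitem[LL]{LL} J. Li, C. Liedtke, \emph{Rational curves on K3 surfaces}, Invent. Math. 188 (2012).

\bibitem[Li1]{Lin1} H.-Y. Lin, \emph{On the Chow group of zero-cycles of a generalized Kummer variety}, Adv. Math. 298 (2016).

\bibitem[Li2]{Lin2} H.-Y. Lin, \emph{Lagrangian constant cycle subvarieties in Lagrangian fibrations}, Int. Math. Res. Not. (2020).

\bibitem[MZ]{MZ} A. Marian, X. Zhao, \emph{On the group of zero-cycles of holomorphic symplectic varieties}, \'Epijournal G\'eom. Alg\'ebrique 4 (2020).

\bibitem[Ma1]{Ma1} E. Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in: Complex and differential geometry, Springer, 2011.

\bibitem[Ma2]{Ma2} E. Markman, \emph{The monodromy of generalized Kummer varieties and algebraic cycles on their intermediate Jacobians}, J. Eur. Math. Soc. 25 (2023).

\bibitem[MM]{MM} E. Markman, S. Mehrotra, \emph{Hilbert schemes of K3 surfaces are dense in moduli}, Math. Nachr. 290 (2017).

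\bibitem[MP1]{MP1} G. Mongardi, G. Pacienza, \emph{Polarized parallel transport and uniruled divisors on generalized Kummer varieties}, Int. Math. Res. Not. (2018), with corrigendum.

\bibitem[MP2]{MP2} G. Mongardi, G. Pacienza, \emph{Density of Noether--Lefschetz loci of polarized irreducible holomorphic symplectic varieties and applications}, arXiv:1804.09440.

\bibitem[Ni]{Ni} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980).

\bibitem[OG]{OG} K. G. O'Grady, \emph{Moduli of sheaves and the Chow group of K3 surfaces}, J. Math. Pures Appl. 100 (2013).

\bibitem[Ra]{Ra} Z. Ran, \emph{Hodge theory and deformations of maps}, Compositio Math. 97 (1995).

\bibitem[SYZ]{SYZ} J. Shen, Q. Yin, X. Zhao, \emph{Derived categories of K3 surfaces, O'Grady's filtration, and zero-cycles on holomorphic symplectic varieties}, Compos. Math. 156 (2020).

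\bibitem[Vo1]{Vo1} C. Voisin, \emph{Remarks and questions on coisotropic subvarieties and 0-cycles of hyper-K\"ahler varieties}, arXiv:1501.02984.

\bibitem[Vo2]{Vo2} C. Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge Univ. Press, 2003.

\bibitem[Vo3]{Vo3} C. Voisin, \emph{Chow rings, decomposition of the diagonal, and the topology of families}, Princeton Univ. Press, 2014.

\end{thebibliography}
\end{document}
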